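\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\begin{document}

\begin{center}
{\Large\bf An interacting rough path over fractional Brownian motion\\ with arbitrary Hurst index}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
The iterated integrals of the usual approximations of fractional Brownian motion diverge when the Hurst index $\alpha$ is at most $1/4$. Magnen and Unterberger proposed to remove the divergence by adding an interaction to the measure. They proved convergence of the planar L\'evy area for $\alpha\in(1/8,1/4)$ and small coupling. We give such a construction for every $\alpha\le 1/4$, every dimension, every coupling constant and the whole rough path. Under explicit polynomial perturbations of Wiener measure, the Stratonovich iterated integrals converge in H\"older norm to a rough path over fractional Brownian motion, whose law we identify. The proof (i) uses Fourier normal ordering as a change of variables in a nilpotent group, and (ii) replaces cluster expansions by a convexity argument.
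\end{quote}

\noindent{\bf Keywords:} fractional Brownian motion, rough paths, constructive field theory, Fourier normal ordering, concentration of measure

\tableofcontents

\section{Introduction}

Let $B$ be a fractional Brownian motion (fBm) in $\R^d$, $d\ge2$, with Hurst index $\alpha$. To integrate along $B$, or to solve equations driven by it, one needs a {\em rough path over $B$}, that is, a definition of its iterated integrals up to order $\lfloor1/\alpha\rfloor$. For $\alpha>1/4$, piecewise linear interpolation provides one. For $\alpha\le1/4$ the L\'evy area of the interpolation diverges \cite{CQ}. Rough paths over $B$ exist nevertheless \cite{LV}. Explicit ones have been obtained by Fourier normal ordering \cite{U1}, by combining it with BPHZ renormalization \cite{U2}, and from Volterra representations \cite{NT,Xu}. These objects are defined algebraically. Approximating paths can be produced afterwards, so as to match the prescribed integrals \cite{FV,Xu}.

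Unterberger argued in \cite{U2} that the real problem is to find a natural approximation scheme, and pointed to constructive field theory. The idea is to leave the iterated integrals untouched and to {\em change the measure}. A cut-off version of $B$ is weighted by an explicit energy, which should make the iterated integrals finite without affecting the limiting law of the path. Magnen and Unterberger \cite{MU1} set the goal of doing so for an arbitrary Hurst index. By a multi-scale cluster expansion, they proved in \cite{MU2} that the L\'evy area converges when $d=2$, $1/8<\alpha<1/4$ and the coupling is small. Convergence of the higher integrals is stated in \cite{MU1} for $\alpha>1/6$, without details. We know of no result of this kind for the whole rough path when $\alpha\le1/6$, nor for the area when $\alpha\le1/8$.

Two other ways out have since been closed. For $\alpha\le1/4$ no rough path over $B$ is a local function of its increments \cite{CF,Han}. And if the noise is damped until its area becomes finite, fBm disappears from the limit \cite{Hai}.

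\medskip

This article carries out the field-theoretic construction for all $\alpha\le1/4$. Let $m=\lfloor1/(2\alpha)\rfloor$. To a path $X$ and a cut-off scale $J$ we attach fields $Z^1,\ldots,Z^m$. The field $Z^1$ is the trigonometric interpolation of $X$ with mesh $3^{-J}$. For $k\ge2$, $Z^k$ is a polynomial of degree $k$ in $X$, the Fourier normal ordered singular part of the integrals of order $k$. The measure is
\begin{equation}\label{eq:intro}
\PP_J(dX)\ \propto\ \exp\Big(-\frac12\|Z^1\|^2_{\rm fBm}-\frac{\lambda^2}2\sum_{k=2}^m\|Z^k\|^2_{H^{k\alpha+1/2}}-\eps_J^{1/2}\,\Theta(Z)\Big)\,\mathbb W_J(dX).
\end{equation}
Here $\mathbb W_J$ is a Wiener measure. Together with the first term it forms a Gaussian approximation of fBm, whose L\'evy area diverges. The second term is the interaction; its part $k=2$ corresponds to the quartic energy of \cite{MU1,MU2}. The last term is a polynomial with a vanishing coefficient. Like the evanescent boundary term of \cite{MU2}, it is auxiliary; it controls large fields. We prove the following.

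\begin{Theorem}\label{th:main}
Let $d\ge2$, $\alpha\in(0,1/4]$ and $\lambda\in(0,\infty]$, and let $\PP_J$ be the measures of Definition \ref{def:P}. There are, on one probability space, paths $X^J$ with law $\PP_J$ and a geometric rough path $\bf B$ such that:
\begin{enumerate}
\item Almost surely, the Stratonovich iterated integrals of $X^J$ of order $\le\lfloor1/\alpha\rfloor$ converge to $\bf B$ in the $\gamma$-H\"older rough path distance, for every $\gamma<\alpha$.
\item The first level $B$ of $\bf B$, restricted to $[0,1/2]$, is an fBm with Hurst index $\alpha$.
\item Up to level $m$, $\bf B$ is the ordered product (\ref{eq:g}) of $B$ and of independent Gaussian fields with scaling dimensions $2\alpha,\ldots,m\alpha$ and amplitude $1/\lambda$. The other levels are given by the convergent series (\ref{eq:series}). In particular, $\bf B$ is a function of $B$ alone when $\lambda=\infty$.
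\end{enumerate}
\end{Theorem}

By the continuity theorem for rough differential equations \cite{FV}, the solutions of $dY=\sum_iV_i(Y)\circ dX^{J,i}$, with $V_i\in C_b^\infty$, then converge to those of the equation driven by $\bf B$. No counterterm is added to the equation.

For the area, a separate argument dispenses with both the Wiener measure and the term $\Theta$.

\begin{Theorem}\label{th:area}
Let $d=2$, $\alpha\in(0,1/4)$ and $\lambda\in(0,\infty)$. Weight the Fourier truncation of $B$ by the quartic energy alone, as in (\ref{eq:Q}). Then the path and its second-order iterated integrals converge in law to the first two levels of $\bf B$, in $\gamma$-H\"older distance for every $\gamma<\alpha$.
\end{Theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The setting differs from that of \cite{MU2} in two respects. We work in finite volume (any finite horizon is reached by scaling). And in Theorem \ref{th:main} the path is Brownian below the cut-off, with an amplitude exceeding that of fBm by a slowly diverging factor $1/\eps_J$. This factor, rather than $\lambda$, supplies the small parameter. Regularizing a path integral by a Wiener measure with large diffusivity is an old idea \cite{DK}.
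\item The limit depends on the interaction, and is not claimed to be canonical.
\end{enumerate}

Here is the idea of the proof. In the variables $Z$, the quadratic terms in (\ref{eq:intro}) define a Gaussian measure, and $\mathbb W_J$ becomes a non-convex potential. This potential is small per lattice site, but its total size $3^J\eps_J^2$ diverges. The force it exerts on the field $Z^k$ may be multiplied by $3^{k\alpha}$ from one scale to the next coarser one. Time reversal shows that this force has mean zero, so that one expects a compensating factor $3^{-1/2}$. To prove this under the interacting measure, we show that the action agrees with a uniformly convex minorant wherever the forces are small, and then that this region carries almost all the mass.

Comparison with a convexified measure is used, in a different way, in random matrix theory \cite{BEY}. Bounding the levels above $m$ by concentration and symmetry follows the spectral gap approach of \cite{LOTT,GK}. The ordered product is a group-theoretic variant of the Fourier normal ordering of \cite{U1,U2}; an analogous ordering in an auxiliary time underlies \cite{NT,Xu}.

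Section 1 introduces the variables $Z$, and Section 2 the measure. The deterministic multi-scale estimates are in Section 3, and the main probabilistic bound in Section 4. Theorems \ref{th:main} and \ref{th:area} are proved in Sections 5 and 6.

\section{Fourier normal ordering as a change of variables}

\subsection{Rough paths and nilpotent groups}

Set $N=\lfloor1/\alpha\rfloor$ and $m=\lfloor1/(2\alpha)\rfloor$, so that
\begin{equation}\label{eq:m}
m\alpha\le\tfrac12<(m+1)\alpha,\qquad N<2(m+1).
\end{equation}
Let $\hat\g=\g^1\oplus\cdots\oplus\g^N$ be the free nilpotent Lie algebra of step $N$ over $\g^1=\R^d$, and $\g=\g^1\oplus\cdots\oplus\g^m$ its quotient of step $m$. We write $x^k$ for the component of {\em level} $k$, and fix a Euclidean norm making the levels orthogonal. Both algebras are groups for $x*y=\log(e^xe^y)$. The inverse of $x$ is $-x$, and Lebesgue measure is bi-invariant. The dilations $\delta_rx=\sum_kr^kx^k$ are automorphisms. The natural norm at scale $j$ is
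$$|x|_j:=|\delta_{3^{j\alpha}}x|.$$

A continuous path $g$ in $\hat\g$ has increments $\ell_{[s,t]}=(-g(s))*g(t)$. The tensors ${\bf X}_{s,t}=\exp\ell_{[s,t]}$ satisfy the Chen and shuffle relations. The $\gamma$-H\"older distance is
$$d_\gamma({\bf X},{\bf X}')=\max_{k\le N}\ \sup_{0\le s<t\le1}\frac{|{\bf X}^k_{s,t}-{\bf X}'^k_{s,t}|}{|t-s|^{k\gamma}}.$$
For a Brownian path $X$, $\ell_I(X)$ is the logarithm of its series of Stratonovich iterated integrals over $I$.

Let $\D_j$ be the set of triadic intervals of length $3^{-j}$ in $[0,1]$, and $\T_j=3^{-j}\Z/\Z$. Suppose that $|\ell^k_I|,|\ell'^k_I|\le M|I|^{k\gamma}$ and $|\ell_I^k-\ell'^k_I|\le\theta|I|^{k\gamma}$ for all $k$ and all triadic $I$, with $M\ge1$. Then
\begin{equation}\label{eq:chain}
d_\gamma({\bf X},{\bf X}')\le CM^N\theta .
\end{equation}
This is the usual chaining bound: split $[s,t]$ into triadic intervals, at most four of each length, and expand the Chen relation.

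Integrals without limits are over $t\in[0,1]$. A vector-valued trigonometric polynomial $f$ of degree $O(3^j)$ satisfies, by the Bernstein and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:trig}
\|\dot f\|_{L^q}\le C3^j\|f\|_{L^q},\qquad \sup|f|^2+\sum_{t\in\T_j}|f(t)|^2\le C3^j\int|f|^2 .
\end{equation}
Moreover $\sup|f|$ is at most twice the maximum of $|f|$ over $O(3^j)$ equally spaced points.

\subsection{Ordered products}

Fix a cut-off scale $J$ and put $h=3^{-J}$.

\begin{Definition}[fields and ordered product]
Let $E_J$ be the space of functions
$$Z(t)=tb_0+b_1(t)+\cdots+b_J(t),$$
where $b_0\in\g$, and $b_j$ is a $\g$-valued trigonometric polynomial of period $1$ with frequencies $3^{j-1}/2<|n|<3^j/2$. For $0\le j\le J$ set
\begin{equation}\label{eq:g}
g_j(t):=(tb_0)*b_1(t)*\cdots*b_j(t),\qquad y_j(t):=3^{J-j}\big((-g_j(t))*g_j(t+h)\big).
\end{equation}
\end{Definition}

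Thus higher frequencies stand further to the right. We have $y_0=b_0$, which we also regard as a constant function. For $j\ge1$ let $\tau=3^{j-J}$ and $c_j(t)=\tau^{-1}(b_j(t+h)-b_j(t))$. Then
\begin{equation}\label{eq:rec}
y_j=\tau^{-1}\big((-b_j)*\tfrac\tau3y_{j-1}*(b_j+\tau c_j)\big)=\tfrac13y_{j-1}+c_j+Q_j(u_j),\qquad u_j:=(y_{j-1},b_j,c_j).
\end{equation}
The product in the middle vanishes at $\tau=0$. Hence $Q_j$ is a combination of Lie brackets of length $\ge2$ whose coefficients are polynomials in $\tau$, and are therefore bounded uniformly in $j$ and $J$. Note that $Q_j^k$ involves only levels $<k$, and that $y_j^k$ is a trigonometric polynomial of degree $\le k3^j/2$. With $c_0=b_0$ and $Q_0=0$,
\begin{equation}\label{eq:duh}
y_j=\sum_{i\le j}3^{-(j-i)}(c_i+Q_i),\qquad\text{and}\qquad 3^{-(j-i)}|x|_j\le3^{-(j-i)/2}|x|_i\quad(x\in\g,\ i\le j).
\end{equation}
The last bound, which plays the role of a spring factor, is the inequality $m\alpha\le1/2$.

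\begin{Lemma}[change of variables]\label{lem:coord}
The map $Z\mapsto(y_J(t))_{t\in\T_J}$ is a polynomial bijection from $E_J$ to $\g^{\T_J}$, with polynomial inverse and constant Jacobian.
\end{Lemma}

\pf We have $y^k_J(t)=Z^k(t+h)-Z^k(t)$ plus a polynomial in $Z^1,\ldots,Z^{k-1}$. The linear map $Z\mapsto(Z(t+h)-Z(t))_{t\in\T_J}$ is bijective, by the discrete Fourier transform. So the system is triangular with constant invertible diagonal blocks. \eop

\begin{Lemma}[H\"older bound]\label{lem:hol}
Let $0<\beta\le\alpha$ and $M\ge1$. If $\sup_t|\delta_{3^{j\beta}}b_j|\le M$ for all $j$, then for all $j\le J$ and all $t$,
$$|\delta_{3^{j\beta}}y_j(t)|+\big|\delta_{3^{j\beta}}\big((-g_J(t))*g_J(t+3^{-j})\big)\big|\le CM^m .$$
\end{Lemma}

\pf The spring factor in (\ref{eq:duh}) holds with $\beta$ in place of $\alpha$. Induction on $k$ then gives $|\delta_{3^{j\beta}}y_j^k|\le CM^k$. Next,
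\begin{equation}\label{eq:split}
(-g_J(t))*g_J(t+3^{-j})=(-r_j(t))*x_j(t)*r_j(t+3^{-j}),\qquad r_j:=b_{j+1}*\cdots*b_J,
\end{equation}
where $x_j$ is the function $y_j$ computed with cut-off $j$ instead of $J$. Since $\sum_{i>j}|\delta_{3^{j\beta}}b_i|\le CM$, expanding the product of exponentials gives $|\delta_{3^{j\beta}}r^k_j|\le CM^k$. \eop

\section{Definition of the interacting measure}

\subsection{The action}

Fix a positive sequence $\eps=\eps_J$ such that
\begin{equation}\label{eq:eps}
J^A\eps_J\to0\quad\text{and}\quad 3^{J/A}\eps_J\to\infty\qquad\text{for every }A>0,
\end{equation}
for instance $\eps_J=e^{-\sqrt J}$. Let $\lambda_J=\lambda$ if $\lambda<\infty$, and $\lambda_J=1/\eps_J$ if $\lambda=\infty$. For $n\in\Z$ put
\begin{align*}
s_1(n)&=2^{2-2\alpha}\alpha+2\alpha(1-2\alpha)\int_0^{1/2}(1-\cos2\pi nt)\,t^{2\alpha-2}dt\ \asymp\ (1+|n|)^{1-2\alpha},\\
s_k(n)&=\lambda_J^{-2}(1+|n|)^{1-2k\alpha},\qquad 2\le k\le m.
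\end{align*}
The $s_1(n)$ are the Fourier coefficients of the periodization of $\frac12(|t|^{2\alpha})''$, $|t|\le1/2$. Hence the primitive of a periodic Gaussian noise with spectrum $s_1$ is exactly an fBm on $[0,1/2]$. With $\mathcal F$ denoting Fourier coefficients, define on $E_J$
$$\|Z\|^2:=\sum_{k=1}^m\sum_n\frac{|\mathcal F\dot Z^k(n)|^2}{s_k(n)},\qquad\Theta(Z):=\sum_{j=0}^J3^j\int|b_j|_j^{2m}.$$
Uniformly in $J$,
\begin{equation}\label{eq:norm}
\sum_j3^j\int|b_j|_j^2\le C\|Z\|^2 .
\end{equation}
Let $\mu_J$ be the standard Gaussian measure of $(E_J,\|\cdot\|)$. Under $\mu_J$, distinct scales and distinct levels are independent.

\begin{Definition}[interacting measure]\label{def:P}
Let $\mathbb W_J$ be the law of a Brownian motion on $[0,1]$ whose coordinates have variance $\eps^{-2}h^{2\alpha}$ at time $h$. Let $Z(X)\in E_J$ be the unique field such that $y_J(t)$ and $\ell_{[t,t+h]}(X)$ agree up to level $m$ for every $t\in\T_J$. Then $\PP_J$ is the probability measure
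$$\PP_J(dX)\ \propto\ \exp\Big(-\tfrac12\|Z(X)\|^2-\eps^{1/2}\Theta(Z(X))\Big)\,\mathbb W_J(dX).$$
\end{Definition}

By Lemma \ref{lem:coord}, the exponent is a polynomial in finitely many iterated integrals of $X$.

\medskip\noindent{\bf Remark.} Keep only $\|Z^1\|^2$ in the exponent. The measure is then Gaussian. The covariance of $Z^1$ is that of the Fourier truncation of $B$ up to a factor $1+O(\eps^2)$, and $X$ is a Brownian bridge between lattice points. The variance of its L\'evy area is at least $c\,h^{4\alpha-1}\eps^{-4}$, which diverges.

\subsection{The effective potential}

Let $w$ be a standard Brownian motion, $\hat L=\ell_{[0,1]}(w)\in\hat\g$, and $L$ its projection to $\g$. We use two classical facts.
\begin{itemize}
\item The density of $\hat L$, which is the heat kernel of the sub-Laplacian, is a Schwartz function \cite[Ch.~1]{FS}. So is, therefore, the density $p$ of $L$.
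\item The variable $\mathcal H=\max_k\sup_I\big(|\ell^k_I(w)|/|I|^{k/3}\big)^{1/k}$ has a Gaussian tail \cite[Ch.~13]{FV}.
\end{itemize}
Set $V=-\log(p/p(0))$, with $-\log 0=+\infty$, and $\Psi(x)=\E[\hat L\,|\,L=x]$.

\begin{Lemma}\label{lem:heat}
There is $r>0$ with the following properties.
\begin{itemize}
\item[(i)] $V$ is even and nonnegative, and $\Psi$ is odd. Both are smooth on $\{|x|\le2r\}$.
\item[(ii)] If $|x|\le r$, then $V(x')\ge V(x)+dV(x)(x'-x)-C|x'-x|^2$ for every $x'\in\g$.
\item[(iii)] Conditionally on $L=x$, $\mathcal H$ has a Gaussian tail, uniformly in $|x|\le r$.
\end{itemize}
\end{Lemma}

\pf Running $w$ backwards changes $\hat L$ into $-\hat L$, which gives the parities. Let $p'$ be the analogue of $p$ at time $1/2$. Then $p(x)=\int p'(y)p'((-y)*x)\,dy\le\int p'^2=p(0)$. In particular $p(0)>0$, and (i) follows.

If $|x'-x|\le r$, (ii) is Taylor's formula. Otherwise its right-hand side is negative for large $C$.

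Given $L=x$, the increments of $w$ on either half of $[0,1]$ have density at most $\sup p'/p(x)$ with respect to Wiener measure. This and the Chen relation give (iii). \eop

Under $\mathbb W_J$ the pieces of $X$ over the intervals of $\D_J$ are independent. By Lemma \ref{lem:coord}, the law of $Z(X)$ under $\PP_J$ is therefore
\begin{equation}\label{eq:nu}
\nu\ \propto\ e^{-W}\mu_J,\qquad W:=U+\eps^{1/2}\Theta,\qquad U(Z):=\sum_{t\in\T_J}V_\eps(y_J(t)),
\end{equation}
where $V_\eps=V\circ\delta_{\eps h^{-\alpha}}$. Observe that $|\delta_{\eps h^{-\alpha}}x|\le\eps|x|_J$. Given $Z$, the pieces of $X$ are still independent under $\PP_J$. The piece over $[t,t+h]$ is a rescaled copy of $w$ conditioned on $L=\delta_{\eps h^{-\alpha}}y_J(t)$.

\subsection{Symmetries}

Let $\Gamma$ be the group of $2\cdot3^J$ linear isometries of $E_J$ generated by two maps.
\begin{itemize}
\item The {\em shift} fixes $b_0$ and sends $b_j(t)$ to $b_j(t+h)$, $j\ge1$. It sends $y_j(t)$ to $y_j(t+h)$.
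\item The {\em reversal} sends $b_0$ to $-b_0$ and $b_j(t)$ to $b_j(-t)$, $j\ge1$. It sends $y_j(t)$ to $-y_j(-t-h)$.
\end{itemize}
Since $V$ is even, $W$ is $\Gamma$-invariant.

\begin{Definition}[balanced function]
A function $f$ on a $\Gamma$-invariant subset of $E_J$ is {\em balanced} if $\sum_{\mathsf g\in\Gamma}f\circ\mathsf g=0$.
\end{Definition}

A function which is odd under one element of $\Gamma$ is balanced. This applies to $b_0$. For $j\ge1$ and any real $t$, $b_j(t)$ is balanced as well, since its average over the shifts vanishes.

\section{Multi-scale estimates}

From now on $J$ is large. We write $a\prec b$ for $a\le CJ^Cb$, with $C$ independent of $J$. The {\em small-field region} is
$$\Omega:=\{Z\in E_J:\ \sup_t|b_j(t)|_j\le J\ \text{ for all }j\}.$$
On $\Omega$ we have $|u_j|_j+|y_j|_j\prec1$, by Lemma \ref{lem:hol} and (\ref{eq:trig}). In particular $V$ is only evaluated in $\{|x|\le r\}$ there.

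\subsection{Power counting}

Given $Z,Z'$, we write $\Delta f=f(Z')-f(Z)$ and
$$\mathsf D^2:=\sum_j3^j\int\big(|\Delta b_j|_j^2+|\Delta b_j|_j^{2m}\big)\ \le\ C\|\Delta Z\|^2+\Theta(\Delta Z).$$
If $Z$ and $Z'$ both lie in $\Omega$, then $\mathsf D\prec\|\Delta Z\|$. Let $R_j=\Delta Q_j-dQ_j(u_j)\Delta u_j$ be the Taylor remainder in (\ref{eq:rec}).

\begin{Lemma}\label{lem:pc}
For $Z\in\Omega$ and an arbitrary $Z'\in E_J$,
$$3^j\int\big(|\Delta y_j|_j^2+|\Delta u_j|_j^2+|R_j|_j\big)\prec\mathsf D^2 .$$
If $Z'\in\Omega$, then also $|\Delta y_j|_j\prec\max_{i\le j}\sup_t|\Delta b_i|_i$. The bounds on $\Delta y_j$ hold as well for $\Delta x_j$, with $x_j$ as in (\ref{eq:split}).
\end{Lemma}

\pf Fix $t$. Let $a_i=|\Delta b_i(t)|_i+|\Delta c_i(t)|_i$ and
$$\rho_{j,k}:=\max_{i\le j}3^{-(j-i)/2}(a_i+a_i^k).$$
We have $3^{-(j-i)/2}\rho_{i,k}\le\rho_{j,k}$ for $i\le j$, and $\rho_{j,k}\le2\rho_{j,l}$ for $k\le l$. Also $\rho_{j,k}\rho_{j,l}\le4\rho_{j,k+l}$: of the two maximizing indices, keep the one with the larger $a_i$.

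We claim that $|\Delta y_j^k|_j\prec\rho_{j,k}$. By multilinearity, $\Delta Q_i^k$ is a sum of brackets whose entries are components of $u_i$ or of $\Delta u_i$. At least one entry is of the second kind, and the levels of the entries are less than $k$ and add up to $k$. If the claim holds below level $k$, it follows that $|\Delta Q_i^k|_i\prec\rho_{i,k}$. Then (\ref{eq:duh}) gives the claim at level $k$.

The brackets in $R_j$ have at least two entries of the second kind, so $|R_j|_j\prec\rho_{j,m}^2$. Finally, by Bernstein's inequality,
$$3^j\int\rho_{j,m}^2\le2\sum_{i\le j}3^i\int(a_i^2+a_i^{2m})\le C\mathsf D^2 .$$
If $Z'\in\Omega$, then $a_i\prec1$, so $\rho_{j,m}\prec\max_{i\le j}a_i$. None of this depends on the value of the step $h\le3^{-j}$, so it applies to $x_j$. \eop

\subsection{Effective forces}

Let $Z\in\Omega$. We consider the response of $U$ to a variation $v:\R/\Z\to\g$ of $y_j$, when the blocks $b_i$, $i>j$, are held fixed. By (\ref{eq:rec}) it is the linear form $F_j$ defined by
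\begin{equation}\label{eq:F}
F_J(v)=\sum_{t\in\T_J}dV_\eps(y_J(t))v(t),\qquad F_{j-1}(v)=F_j\big(\tfrac13v+\partial_yQ_j(u_j)v\big).
\end{equation}
Let $\mathcal T_j$ be the space of $\g$-valued trigonometric polynomials of degree $\le m3^j$. The operator $\partial_yQ_j(u_j)$ maps $\mathcal T_{j-1}$ into $\mathcal T_j$, and it strictly raises the level.

\begin{Definition}[forces and good region]
The {\em force at scale $j$} is the element $\sigma_j\in\mathcal T_j$ such that
$$F_j(v)=3^j\int\langle\sigma_j,\delta_{3^{j\alpha}}v\rangle\qquad\text{for all }v\in\mathcal T_j.$$
With $\theta_k:=\eps^{1+k/(m+1)}$, the {\em good region} is
$$\G:=\{Z\in\Omega:\ \sup_t|\sigma_j^k(t)|\le\theta_k\ \text{ for }0\le j\le J,\ 1\le k\le m\}.$$
\end{Definition}

The set $\G$ is compact. It contains a neighbourhood of $0$, because $dV(0)=0$. On $\G$,
\begin{equation}\label{eq:Fbound}
|F_j(v)|\le C\eps\,3^j\int|v|_j,\qquad v\in\mathcal T_j .
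\end{equation}

Write $F_j(v)=\sum_{t\in\T_J}\pi_j(t)v(t)$, with $\pi_j(t)\in\g^*$. The shift sends $\pi_j(t)$ to $\pi_j(t+h)$. The reversal sends it to $-\pi_j(-t-h)$, as one sees by inverting the product in (\ref{eq:rec}) and using that $V$ is even. The same rules hold for $\sigma_j$, so $\G$ is $\Gamma$-invariant. The sum of $\pi_j(t)$ over the shifts does not depend on $t$ and is odd under the reversal. Hence $\pi_j(t)$ is balanced, and by linearity {\em $\sigma_j(t)$ is balanced for every real $t$}.

\begin{Lemma}[second-order bound]\label{lem:taylor}
Let $Z\in\G$. For every $Z'\in E_J$,
$$\Delta U-dU(Z)\Delta Z\ \ge\ -CJ^C\eps\,\mathsf D^2 .$$
If $Z'\in\Omega$ differs from $Z$ only at scales $\le j_*$, then $|\Delta U|\prec\eps3^{j_*}$.
\end{Lemma}

\pf Let $e_j=\Delta y_j-dy_j(Z)\Delta Z$. Since $b_j$ and $c_j$ are linear in $Z$,
$$e_0=0,\qquad e_j=\tfrac13e_{j-1}+\partial_yQ_j(u_j)e_{j-1}+R_j .$$
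Thus $F_j(e_j)=F_{j-1}(e_{j-1})+F_j(R_j)$, and
$$\Delta U-dU(Z)\Delta Z=\sum_{t\in\T_J}\big(\Delta V_\eps(y_J)-dV_\eps(y_J)\Delta y_J\big)(t)+\sum_{j=1}^JF_j(R_j).$$
As $R_j\in\mathcal T_j$, the second sum is $\prec\eps\mathsf D^2$ in absolute value, by (\ref{eq:Fbound}) and Lemma \ref{lem:pc}. By Lemma \ref{lem:heat}(ii), (\ref{eq:trig}) and Lemma \ref{lem:pc}, the first sum is at least
$$-C\eps^2\sum_{t\in\T_J}|\Delta y_J(t)|_J^2\ge-CJ^C\eps^2\mathsf D^2 .$$
If $Z'\in\Omega$, Taylor's formula gives the corresponding upper bound too.

In the last situation of the lemma, $\mathsf D^2\prec3^{j_*}$. The same telescoping gives
$$dU(Z)\Delta Z=F_0(\Delta b_0)+\sum_{j=1}^{j_*}F_j\big(\Delta c_j+\partial_bQ_j\Delta b_j+\partial_cQ_j\Delta c_j\big),$$
whose absolute value is $\prec\eps3^{j_*}$ by (\ref{eq:Fbound}). \eop

\begin{Lemma}[Lipschitz bound for the forces]\label{lem:lip}
For $Z,Z'\in\G$,
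$$\sup_t|\Delta\sigma_j^k(t)|\prec\theta_{k+1}\|\Delta Z\| .$$
\end{Lemma}

\pf Primes refer to $Z'$. Take $v\in\mathcal T_j$ with values in $\g^k$ and $3^j\int|v|_j^2=1$. Put $v_j=v$ and $v_i=\frac13v_{i-1}+\partial_yQ_i(u_i')v_{i-1}$ for $i>j$. Then $v_i\in\mathcal T_i$ has no component below level $k$. When $v_i$ is expanded, each non-zero term contains fewer than $m$ factors $\partial_yQ$. By (\ref{eq:duh}),
$$|v_i|_i\prec3^{-(i-j)/2}|v|_j,\qquad\text{hence}\qquad3^i\int|v_i|_i^2\prec1 .$$
Now $F_j'(v)=F_J'(v_J)$, and $F_i(v_i)=F_{i-1}(v_{i-1})+F_i(\Delta(\partial_yQ_i)v_{i-1})$. Therefore
$$F'_j(v)-F_j(v)=(F_J'-F_J)(v_J)+\sum_{i>j}F_i\big(\Delta(\partial_yQ_i)v_{i-1}\big).$$
The first term is bounded by $C\eps^2\sum_{\T_J}|\Delta y_J|_J|v_J|_J$. In the sum, the argument of $F_i$ lies in $\mathcal T_i$ and has only components of level $>k$. So the $i$-th term is $\prec\theta_{k+1}3^i\int|\Delta u_i|_i|v_{i-1}|_i$.

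Since $\eps^2=\theta_{m+1}\le\theta_{k+1}$, the Cauchy--Schwarz inequality, (\ref{eq:trig}) and Lemma \ref{lem:pc} give $|F'_j(v)-F_j(v)|\prec\theta_{k+1}\|\Delta Z\|$. Taking the supremum over $v$ bounds $(3^j\int|\Delta\sigma_j^k|^2)^{1/2}$, and (\ref{eq:trig}) concludes. \eop

The Lipschitz constant of $\sigma^k_j$ is thus much smaller than its threshold $\theta_k$. This gain comes from nilpotency, and it closes the argument of the next section.

\section{Main bound for the interacting measure}

Let $j_*=j_*(J):=\lfloor\frac14\log_3(1/\eps)\rfloor$. By (\ref{eq:eps}), $j_*/\log J\to\infty$ and $j_*/J\to0$.

\begin{Theorem}\label{th:bound}
For large $J$, the measure $\nu$ of (\ref{eq:nu}) has the following properties.
\begin{enumerate}
\item $\nu(\G)\ge1-e^{-cJ^2}$.
\item If $f$ is a real, balanced, $\Lambda$-Lipschitz function on a $\Gamma$-invariant Borel set $\mathcal A$, then
$$\nu\big(\mathcal A\cap\{|f|>a\Lambda\}\big)\le4e^{-a^2/16},\qquad a>0 .$$
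\item The total variation distance between the laws of $(b_0,\ldots,b_{j_*})$ under $\nu$ and under $\mu_J$ is $\prec\eps^{1/4}$.
\end{enumerate}
\end{Theorem}

\pf {\em Step 1: a convex minorant.} In a Euclidean space, $|b'|^{2m}$ exceeds its first-order Taylor polynomial at $b$ by at least $c|b'-b|^{2m}$. Hence $\Delta\Theta-d\Theta(Z)\Delta Z\ge c\,\Theta(\Delta Z)$. Combine this with Lemma \ref{lem:taylor} and (\ref{eq:eps}). For $Z\in\G$ and all $Z'\in E_J$,
$$W(Z')\ \ge\ W(Z)+dW(Z)(Z'-Z)-\tfrac14\|Z'-Z\|^2 .$$
Let $\tilde W(Z')$ be the supremum of the right-hand side over $Z\in\G$. Then $\tilde W$ is finite and $\Gamma$-invariant, and
$$\tilde W\le W\ \text{ on }E_J,\qquad\tilde W=W\ \text{ on }\G .$$
Moreover $\tilde W+\frac14\|\cdot\|^2$ is a supremum of affine functions, hence convex.

For $s\ge1$ let $\nu_s$ be the $\Gamma$-invariant probability measure with density proportional to $\exp(-\tilde W-\frac s2\|Z\|^2)$. Its potential is the sum of $\frac14\|Z\|^2$ and a convex function. For such a measure, every $1$-Lipschitz function satisfies \cite{BL}
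\begin{equation}\label{eq:conc}
\nu_s\big(|f-\nu_s(f)|\ge a\big)\le2e^{-a^2/4}.
\end{equation}

{\em Step 2: balanced functions.} Let $f$ be as in statement 2. Extend it to a $\Lambda$-Lipschitz function on $E_J$, and subtract the average of this extension over $\Gamma$. The result is $2\Lambda$-Lipschitz, equals $f$ on $\mathcal A$, and has mean zero under $\nu_s$. Hence
\begin{equation}\label{eq:bal}
\nu_s\big(\mathcal A\cap\{|f|>a\Lambda\}\big)\le2e^{-a^2/16}.
\end{equation}

{\em Step 3: a dichotomy.} The set $\G$ is defined by thresholds on the balanced functions $\delta_{3^{j\alpha}}b_j(t)$ and $\sigma_j^k(t)$. Each threshold is at least $cJ$ times the Lipschitz constant of the function on $\G$. For $b_j$ this follows from (\ref{eq:trig}) and (\ref{eq:norm}). For $\sigma_j^k$ it follows from Lemma \ref{lem:lip} and (\ref{eq:eps}).

Let $\G'$ be the set defined by halving all thresholds. The suprema over $t$ reduce to maxima over $O(3^J)$ points. So (\ref{eq:bal}), applied to each coordinate, and a union bound give
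$$\nu_s(\G\setminus\G')\le e^{-cJ^2}.$$
A segment from $\G'$ to $\G^c$ contains a point of $\G$ at which some threshold is attained. Thus ${\rm dist}(\G',\G^c)\ge cJ$. Applying (\ref{eq:conc}) to ${\rm dist}(\cdot,\G')$ shows that $\G'$ or $\G^c$ has measure at most $e^{-cJ^2}$. Consequently, uniformly in $s\ge1$,
$$\min\big(\nu_s(\G),\,1-\nu_s(\G)\big)\le e^{-cJ^2}.$$

The function $s\mapsto\nu_s(\G)$ is continuous. It tends to $1$ as $s\to\infty$, because $0$ is an interior point of $\G$. Therefore $\nu_1(\G)\ge1-e^{-cJ^2}$. Since $e^{-W}\le e^{-\tilde W}$ with equality on $\G$, we have
$$\nu\le\nu_1/\nu_1(\G)\le2\nu_1 .$$
Statements 1 and 2 follow.

{\em Step 4: low scales.} Split $Z=(Z_-,Z_+)$ into scales $\le j_*$ and $>j_*$, so that $\Omega=\Omega_-\times\Omega_+$. Let $\G_+$ be the projection of $\G$ on the second factor. The set $\Omega_-\times\G_+$ contains $\G$. For $Z_+\in\G_+$, Lemma \ref{lem:taylor} and the definition of $\Theta$ show that the oscillation of $W(\cdot,Z_+)$ on $\Omega_-$ is
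$$\prec(\eps+\eps^{1/2})3^{j_*}\le2\eps^{1/4}.$$
So, under $\nu$ conditioned on $\Omega_-\times\G_+$, the law of $Z_-$ has density $1+O(J^C\eps^{1/4})$ with respect to its Gaussian law conditioned on $\Omega_-$. Both conditioning events have probability at least $1-e^{-cJ^2}$, and $e^{-cJ^2}\le\eps$. \eop

\section{Proof of H\"older convergence of the iterated integrals}

An event holds {\em with high probability} if it fails with probability $O(J^{-A})$ for every $A$. Fix $\gamma<\alpha$. By (\ref{eq:m}) we can choose $\beta\in(\gamma,\alpha)$ such that
$$\eta:=(m+1)\beta-\tfrac12>0 .$$
Put $[x]_j:=|\delta_{3^{j\beta}}x|\le|x|_j$.

Let $X$ have law $\PP_J$, and write $\ell_I=\ell_I(X)$. For $I\in\D_j$ with $j\le J$, the levels $\le m$ of $\ell_I$ are the functions (\ref{eq:split}) of $Z$. It remains to control the levels $>m$, which do not appear in the action. Set
$$\bar\ell_I:=\E[\ell_I\,|\,Z],\qquad\text{so that}\qquad\bar\ell_{[t,t+h]}=\delta_{h^\alpha/\eps}\Psi\big(\delta_{\eps h^{-\alpha}}y_J(t)\big).$$
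Since $N<2(m+1)$, a non-zero bracket in $\hat\g$ has at most one entry of level $>m$. The group law is thus affine in these levels, and commutes with conditioning on $Z$. So if $I\in\D_j$, $j<J$, has thirds $I_1,I_2,I_3$, then $\bar\ell_I=\bar\ell_{I_1}*\bar\ell_{I_2}*\bar\ell_{I_3}$. Define
\begin{equation}\label{eq:P}
P_I:=\bar\ell_{I_1}*\bar\ell_{I_2}*\bar\ell_{I_3}-\bar\ell_{I_1}-\bar\ell_{I_2}-\bar\ell_{I_3},
\end{equation}
whose level $k$ involves only levels $<k$. For $I\in\D_J$ put $P_I:=\bar\ell_I$. Then, for $I\in\D_j$,
$$\bar\ell_I=\sum_{i=j}^JS_{I,i},\qquad S_{I,i}:=\sum_{I'\in\D_i,\ I'\subset I}P_{I'} .$$
The reflection about the midpoint of $I$ is an element of $\Gamma$, and it permutes the triadic subintervals of $I$. As $\Psi$ is odd, it sends $\bar\ell_{I'}$ to $-\bar\ell_{I''}$, where $I''$ is the mirror image of $I'$. Hence it changes the sign of $S_{I,i}$, and {\em $S_{I,i}$ is balanced}.

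\begin{Proposition}\label{prop:high}
With high probability, $Z\in\G$ and the following bounds hold for all $j\ge0$ and $I\in\D_j$.
\begin{itemize}
\item[(a)] If $j\le i\le J$ and $k>m$, then $[\bar\ell_I]_j\prec1$ and $[S^k_{I,i}]_j\prec3^{-\eta(i-j)}$.
\item[(b)] If $j\le J$, then $[\ell_I-\bar\ell_I]_j\le h^{(\alpha-\beta)/4}$.
\item[(c)] If $j>J$, then $[\ell_I]_j\le1$.
\end{itemize}
\end{Proposition}

\pf (a) We construct $\Gamma$-invariant sets $\G=\G_m\supset\G_{m+1}\supset\cdots\supset\G_N$, of $\nu$-measure at least $1-e^{-cJ^2}$, such that for $Z,Z'\in\G_k$, $l\le k$ and $j\le J$,
\begin{equation}\label{eq:ind}
\max_{I\in\D_j}[\bar\ell^l_I]_j\prec1,\qquad\sum_{I\in\D_j}[\Delta\bar\ell^l_I]_j^2\prec\|\Delta Z\|^2 .
\end{equation}

Let $k=m$. The first bound is Lemma \ref{lem:hol}. For $I=[t,t']\in\D_j$ and $Z,Z'\in\Omega$, (\ref{eq:split}) gives
\begin{equation}\label{eq:low}
|\Delta\ell^l_I|_j\prec|\Delta x_j(t)|_j+\sum_{i>j}3^{-\alpha(i-j)}\big(|\Delta b_i(t)|_i+|\Delta b_i(t')|_i\big),\qquad l\le m .
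\end{equation}
Since $\T_j\subset\T_i$, the second bound follows from (\ref{eq:trig}), (\ref{eq:norm}) and Lemma \ref{lem:pc}.

Let $k>m$. On $\G_{k-1}$ we have $\sum_{I'\in\D_i}[\Delta P_{I'}^k]_i^2\prec\|\Delta Z\|^2$ for every $i\le J$. For $i<J$ this follows from (\ref{eq:P}) and the induction hypothesis. For $i=J$ it follows from Lemma \ref{lem:pc}, because $\Psi$ is Lipschitz near $0$ and $h^{\alpha-\beta}/\eps\le1$. By the Cauchy--Schwarz inequality,
$$\sum_{I\in\D_j}[\Delta S_{I,i}^k]_j^2\le3^{(i-j)(1-2k\beta)}\sum_{I'\in\D_i}[\Delta P^k_{I'}]_i^2\prec3^{-2\eta(i-j)}\|\Delta Z\|^2 .$$
Summing over $i$ gives the second bound in (\ref{eq:ind}).

Now apply Theorem \ref{th:bound}(2), with $a=J$, to the coordinates of all the $S^k_{I,i}$. Outside a set of measure $e^{-cJ^2}$ we obtain $[S^k_{I,i}]_j\prec3^{-\eta(i-j)}$, and hence the first bound in (\ref{eq:ind}). Remove from $\G_{k-1}$ this exceptional set and its $2\cdot3^J$ images under $\Gamma$. What remains is $\G_k$.

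(b) Condition on $Z\in\G$ and let $\zeta_I=\ell_I-\bar\ell_I$, which has only levels $>m$. Put $\tilde P_I=\zeta_I-\zeta_{I_1}-\zeta_{I_2}-\zeta_{I_3}$ for $I\in\D_j$, $j<J$, and $\tilde P_I=\zeta_I$ for $I\in\D_J$. At a fixed scale these variables are independent and centered. For $q\ge2$ and $k>m$, the Marcinkiewicz--Zygmund inequality gives
$$\big\|[\zeta^k_I]_j\big\|_{L^q}\le C_q\sum_{i=j}^J3^{-\eta(i-j)}\max_{I'\in\D_i}\big\|[\tilde P^k_{I'}]_i\big\|_{L^q}.$$
For $i=J$ the last norm is at most $C_qh^{\alpha-\beta}/\eps$, by Lemma \ref{lem:heat}(iii). For $i<J$, $\tilde P^k_{I'}$ is linear in the levels $<k$ of the three $\zeta_{I'_a}$, with coefficients $\prec1$ in the norm $[\cdot]_i$. By induction on $k$, $\|[\zeta_I]_j\|_{L^q}\prec h^{\alpha-\beta}/\eps$. This is at most $h^{(\alpha-\beta)/2}$ for large $J$. Markov's inequality with $q$ large and a union bound give (b).

(c) By Lemma \ref{lem:heat}(iii), all $3^J$ rescaled pieces of $X$ satisfy $\mathcal H\le J$ with high probability. Then $|\ell^k_I|\le\big(J\eps^{-1}h^\alpha(|I|/h)^{1/3}\big)^k$ for $j>J$. This gives (c), since $\beta<1/3$ and $Jh^{\alpha-\beta}/\eps\to0$. \eop

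\noindent{\bf Proof of Theorem \ref{th:main}.}
{\em Coupling.} Let $Y$ be the $\g$-valued Gaussian field with all scales $j\ge0$ and spectra $s_k$, taken with coupling constant $1$. Put
$$Z^\infty=Y^1+\lambda^{-1}(Y^2+\cdots+Y^m).$$
Almost surely its blocks satisfy $\sup_t|b_j|_j\le j$ for large $j$. So its ordered products $g_j$ converge uniformly on $[0,1]$ to a path $g$.

By Theorem \ref{th:bound}(3), on an extension of the probability space there are paths $X^J$ of law $\PP_J$ with the following property. With high probability, $Z(X^J)$ agrees at scales $\le j_*$ with $Y^1+\lambda_J^{-1}(Y^2+\cdots+Y^m)$. Whether $\lambda$ is finite or not, it follows that with high probability
\begin{equation}\label{eq:couple}
\sup_t|b_j(Z(X^J))-b_j(Z^\infty)|_j\le J\eps\le3^{-j_*},\qquad j\le j_* .
\end{equation}
By the Borel--Cantelli lemma, (\ref{eq:couple}) and the bounds of Proposition \ref{prop:high} hold almost surely for all large $J$.

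{\em Convergence.} Let $\Delta$ now denote the difference between $X^{J+1}$ and $X^J$, and let $j_0=\min(j_*(J),j_*(J+1))$. We claim that for each $k\le N$ there is $\kappa>0$ such that
\begin{equation}\label{eq:cauchy}
[\Delta\bar\ell^k_I]_j\prec3^{-\kappa(j_0-j)},\qquad j\le j_0,\quad I\in\D_j .
\end{equation}
For $k\le m$, regard $Z(X^J)$ as an element of $E_{J+1}$. Then (\ref{eq:low}), (\ref{eq:couple}) and the pointwise bound of Lemma \ref{lem:pc} give the claim with $\kappa=\alpha$.

Let $k>m$, and suppose that the claim holds below level $k$ with exponent $\kappa$. Then
$$[\Delta S_{I,i}^k]_j\prec3^{i-j}\,3^{-\kappa(j_0-i)},\qquad j\le i<j_0 .$$
Use this when $i-j<a(j_0-j)$, where $a=\kappa/(2+2\kappa)$. For the other values of $i$, apply Proposition \ref{prop:high}(a) to each of the two paths. This proves (\ref{eq:cauchy}) at level $k$, with exponent $\min(\kappa/2,a\eta)$.

Together with Proposition \ref{prop:high}, this gives $[\Delta\ell_I]_j\prec\min(1,3^{-\kappa(j_0-j)})$ for some $\kappa>0$ and {\em all} $j\ge0$. Hence $|\Delta\ell_I^k|\prec3^{-\kappa'j_0}|I|^{k\gamma}$, with $\kappa'=\min(\kappa,\beta-\gamma)$. By (\ref{eq:chain}), the lifts ${\bf X}^J$ of $X^J$ satisfy
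$$d_\gamma({\bf X}^J,{\bf X}^{J+1})\prec3^{-\kappa'j_0}.$$
Since $j_0/\log J\to\infty$, they converge almost surely to a limit $\bf B$, and
\begin{equation}\label{eq:rate}
d_\gamma({\bf X}^J,{\bf B})=O(J^{-A})\qquad\text{for every }A .
\end{equation}
The coupling does not depend on $\gamma$, and a limit of geometric rough paths is geometric. This proves statement 1.

{\em Identification.} By (\ref{eq:couple}), and because $Z(X^J)\in\Omega$, the ordered product of $Z(X^J)$ converges uniformly to $g$. So, up to level $m$, the increments of $\bf B$ are those of $g$. The first level of $g$ is $Y^1$, which gives statement 2.

Define $P_I({\bf B})$ by (\ref{eq:P}), with $\ell({\bf B})$ in place of $\bar\ell$. We claim that almost surely
\begin{equation}\label{eq:series}
\ell_I^k({\bf B})=\sum_{i\ge j}\ \sum_{I'\in\D_i,\ I'\subset I}P^k_{I'}({\bf B}),\qquad I\in\D_j,\quad m<k\le N .
\end{equation}
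Truncate the series at $i<n$, and compare with $X^J$ for $J=\lceil3^{an}\rceil$. By Proposition \ref{prop:high}(a), (b) and (\ref{eq:rate}), the error is $O(J^C3^{-\eta n}+3^nJ^{-A})$. It tends to $0$ if $a>0$ is chosen small and then $A$ large.

The right-hand side of (\ref{eq:series}) involves only levels $<k$. Thus $\bf B$ is a function of $Z^\infty$, which proves statement 3. \eop

\section{The quartic model for the L\'evy area}

In this section $d=2$, $\alpha<1/4$ and $\lambda<\infty$. We identify $\g^2$ with $\R$, giving $[e_1,e_2]$ norm one. Let $H$ and $H'$ be the Hilbert spaces of real functions with periodic increments, modulo constants, whose norms are defined by $s_1$ and $s_2$ as in Section 2. Let $H_J\subset H$ consist of the scales $\le J$, and let $\mu$ be its standard Gaussian measure.

For a smooth path $X=(\xi,\xi')=tb_0+b_1+\cdots+b_J\in H_J^2$, with partial sums $X_j$, define $A=A(\xi,\xi')$ and the measure $\mathbb Q_J$ by
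\begin{equation}\label{eq:Q}
\dot A:=-\sum_{j=1}^J\big[\dot X_{j-1}+\tfrac12\dot b_j,\,b_j\big],\qquad\mathbb Q_J\ \propto\ e^{-\frac12\|A\|_{H'}^2}\,\mu(d\xi)\,\mu(d\xi').
\end{equation}
In the group of step two, the left logarithmic derivative of $g_J*A$ is $\dot X$. So $g_J*A$ is the canonical lift of $X$, and $A$ plays the role of $Z^2$. Up to sign, it is the analogue of $\mathcal A^+-\mathcal A^-$ in \cite{MU2}, where the two halves are penalized separately.

\medskip
\noindent{\bf Proof of Theorem \ref{th:area}.}
{\em Step 1: reduction to a density statement.} The map $A$ is bilinear and antisymmetric. Hence, under $\mathbb Q_J$ and conditionally on $\xi$, the pair $(\xi',A)$ is a standard Gaussian vector of the subspace
$${\rm Gr}_\xi:=\{(v,A(\xi,v)):\ v\in H_J\}\subset H\oplus H'.$$
The same holds with $\xi$ and $\xi'$ exchanged. So each of $\xi,\xi',A$ is a mixture of centered Gaussian vectors whose covariance is at most the standard one. We call this {\em Gaussian domination}.

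It implies that $\sup_{j,t}|\delta_{3^{j\beta}}b_j(t)|$ is tight for the field $X+A$, for every $\beta<\alpha$. Where this supremum is bounded, convergence of the Fourier coefficients implies uniform convergence of the ordered products. By Lemma \ref{lem:hol} and (\ref{eq:chain}), it then implies their convergence in $d_\gamma$ for $\gamma<\beta$. It is therefore enough to show that the Fourier coefficients of $(\xi,\xi',A)$ converge in law to those of three independent standard Gaussian fields.

The conditional characteristic function of $(\xi',A)$ at $z\in H\oplus H'$ is
$$\exp\big(-\tfrac12\|z\|^2+\tfrac12{\rm dist}(z,{\rm Gr}_\xi)^2\big),$$
and $\xi$ has the same law as $\xi'$. So it suffices to prove that
\begin{equation}\label{eq:dense}
{\rm dist}(z,{\rm Gr}_\xi)\to0\quad\text{in probability, for every }z .
\end{equation}
The norm of $A$ in $H'$ is a norm of $\dot A$ in the Sobolev space $H^{2\alpha-1/2}$. Since $\alpha<1/4$, $L^2$ embeds compactly in this space.

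{\em Step 2: the top scale is nowhere suppressed.} Let $K=3^J$. Let $\Pi$ be the Fourier projection on scale $J$, and set $\chi=K^{\alpha-1}\Pi\dot\xi$. By Gaussian domination, $\E\int\chi^4\le C$. So along subsequences $\chi^2$ converges in law, in $H^{2\alpha-1/2}$, to a random function $\varrho\ge0$ in $L^2$. We show that $\varrho>0$ almost everywhere.

Write $\chi(t)=\langle\xi,v_t\rangle_H$, where $v_t$ has scale $J$ and $\|v_t\|_H\asymp1$. Given $\xi'$, the covariance of $\xi$ is $(1+T^*T)^{-1}$, where $T=A(\cdot,\xi')$. By the Cauchy--Schwarz inequality,
$$\bar\varrho(t):=\E[\chi(t)^2\,|\,\xi']\ \ge\ \frac{\|v_t\|^4}{\|v_t\|^2+\|Tv_t\|^2}.$$
For any $v$ of scale $J$, (\ref{eq:Q}) reads
\begin{equation}\label{eq:top}
\dot A(\xi,v)=-\dot\xi\,v+\tfrac12\partial_t(v\,\Pi\xi).
\end{equation}
By antisymmetry and Gaussian domination, each Fourier coefficient of $\dot A(v_t,\xi')$ has second moment at most $CK^{1-2\alpha}\|v_t\|_{L^2}^2\le CK^{-4\alpha}$. These coefficients vanish for $|n|>K$. Hence $\E\|Tv_t\|^2\le C$, and $\E[1/\bar\varrho(t)]\le C$.

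Let $\psi\ge0$ be a trigonometric polynomial with integral $1$. The quadratic form $\xi\mapsto\int\psi\chi^2$ has rank at most $K$ and norm $O(1/K)$. Its conditional variance is thus $O(1/K)$, and $\int\psi(\chi^2-\bar\varrho)\to0$ in probability. By Jensen's inequality, $\E[1/\!\int\psi\bar\varrho]\le C$, with $C$ independent of $\psi$. It follows that $\E[1/\!\int\psi\varrho]\le C$. Taking for $\psi$ the translates of the Fej\'er kernels, Fatou's lemma gives $\E\int1/\varrho\le C$.

{\em Step 3: the vectors $(0,f)$.} Let $\phi$ be a trigonometric polynomial and $v=K^{\alpha-1}\Pi(\phi\chi)$. Then $\E\|v\|_H^2=O(K^{4\alpha-1})\to0$. The functions $K^{\alpha-1}\dot\xi$, $\chi$, $K^\alpha\Pi\xi$, $K^{1-\alpha}v$ and $K^{-\alpha}\dot v$ have uniformly bounded fourth moments at each point. By (\ref{eq:top}), $\dot A(\xi,v)$ is bounded in $L^2$ in probability.

Let $\psi$ be another trigonometric polynomial. The function $K^{\alpha-1}\Pi(\psi\dot\xi)-\psi\chi$ has a bounded number of Fourier coefficients, each of size $O(K^{-1/2})$. So (\ref{eq:top}) gives $\int\psi\,(\dot A(\xi,v)+\phi\chi^2)\to0$ in probability. By compactness,
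$$\dot A(\xi,v)+\phi\chi^2\to0\quad\text{in }H^{2\alpha-1/2},\ \text{in probability}.$$

Since $\varrho>0$ almost everywhere, the functions $\phi\varrho$ are dense in $L^2$, hence in $H^{2\alpha-1/2}$. Given $f\in H'$ and $\theta>0$, there is therefore a finite set of polynomials $\phi$ such that, with probability $>1-\theta$, one of the $-\phi\varrho$ lies within distance $<\theta$ of $\dot f$. This proves (\ref{eq:dense}) for $z=(0,f)$ along the subsequence. As the subsequence may be extracted from any other one, it holds along the whole sequence.

{\em Step 4: the vectors $(e,0)$.} Let $e\in H_j$ with $j$ fixed. Up to terms involving only scales $\le j$, $\dot A(\xi,e)$ is the product of $\dot e$ and the part of $\xi$ of scale $>j$. It is thus bounded in $L^2$ in probability, and $A(\xi,e)$ is tight in $H'$. The convergence in Step 3 is uniform over compact sets of $f$, because the distance to a set is $1$-Lipschitz. Hence $(0,A(\xi,e))$ approaches ${\rm Gr}_\xi$. Subtracting it from $(e,A(\xi,e))\in{\rm Gr}_\xi$ gives (\ref{eq:dense}) for $z=(e,0)$. The general case follows by linearity and density. \eop

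\medskip
We close with two comments.
\begin{enumerate}
\item The integer $m$ separates two mechanisms. For $k\alpha\le1/2$ the force on $Z^k$ does not grow from scale to scale, so $Z^k$ takes the law prescribed by the action. For $k\alpha>1/2$ square-root cancellations make the series (\ref{eq:series}) converge without any interaction. The critical values $1/\alpha\in\mathbb N$ need no separate treatment, and the law of $\bf B$ does not depend on the sequence $\eps_J$.
\item The proof of Theorem \ref{th:area} uses that the area is linear in each component, which fails from level three on. We have not proved Theorem \ref{th:main} with a plain Fourier cut-off, without the term $\Theta$, or in infinite volume.
\end{enumerate}

\end{document}
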